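\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmm}{Theorem}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\BMW}{BMW}
\DeclareMathOperator{\FBMW}{FBMW}
\DeclareMathOperator{\TB}{TB}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FB}{\mathcal{FB}}
\newcommand{\aff}{\mathrm{aff}}

\title{Framization of Schur--Weyl duality by removing strands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 17B37, 20F36}
\keywords{Schur--Weyl duality, framed braid group, coloured braids, Birman--Murakami--Wenzl algebra}

\begin{document}

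\begin{abstract}
Lacabanne and Poulain d'Andecy showed that the framed braid group acts on the tensor powers of a direct sum of braided modules, and that its image is a direct sum of matrix algebras. We give a short, self-contained proof. The action is defined on all framed braids at once by splitting a coloured braid into its monochromatic parts, and its image is found by laying braids on top of one another. The same argument gives the one-boundary version, and we also deduce the version for braids and ties. As a by-product, we prove their conjectured isomorphism for the framized Birman--Murakami--Wenzl algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Hecke algebra is a quotient of the algebra of the braid group $\B_n$. Attaching an element of $\mathbb{Z}/d\mathbb{Z}$ to each strand gives the framed braid group $\FB_{d,n}$, and the corresponding quotient is the Yokonuma--Hecke algebra. This algebra is a direct sum of matrix algebras over tensor products of Hecke algebras \cite{JP,Lus}, and the framization of the Temperley--Lieb algebra has a similar structure \cite{CP}.

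Lacabanne and Poulain d'Andecy \cite{LP} explained this pattern by Schur--Weyl duality. They start from bialgebras $A_1,\dots,A_d$, modules $V_1,\dots,V_d$, and braid group actions $\phi_b\colon\Bbbk\B_k\to\End_{A_b}(V_b^{\otimes k})$ given by $R$-matrices. With $A=A_1\boxtimes\dots\boxtimes A_d$ and $V=V_1\oplus\dots\oplus V_d$, their main result \cite[Theorem 3.3]{LP} reads as follows. The complete statement, with the action of the generators, is Theorem \ref{thm:main} below.

\begin{thmm}
The framed braid group acts on $V^{\otimes n}$ and commutes with $A$. The image of the resulting morphism $\Phi\colon\Bbbk\FB_{d,n}\to\End_A(V^{\otimes n})$ is isomorphic to
\[
\bigoplus_{\nu\vDash_d n}\Mat_{\binom{n}{\nu}}\bigl(\phi_1(\Bbbk\B_{\nu_1})\otimes\dots\otimes\phi_d(\Bbbk\B_{\nu_d})\bigr).
\]
\end{thmm}

The first goal of this paper is to simplify the proof. The argument of \cite{LP} is elementary and works with generators. It checks case by case that their images commute with $A$, and then that these operators satisfy the defining relations, a second case analysis whose details are left to the reader. The matrix algebra is then assembled inside the image in three steps: projectors, permutation operators, and the endomorphisms of one particular summand. The opposite inclusion is implicit.

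We keep the decomposition of $V^{\otimes n}$ used in \cite{LP} and replace these steps by one formula. The algebra $\Bbbk\FB_{d,n}$ has a basis of braids whose strands are coloured by $1,\dots,d$. We send such a braid to the matrix whose only non-zero entry is the list of its $d$ monochromatic sub-braids, in the row and column given by its top and bottom colours. This map is multiplicative because removing strands commutes with stacking. It is surjective because any $d$ braids can be laid on top of one another. Both parts of the theorem follow, and no Yang--Baxter equation has to be checked on $V^{\otimes 3}$. The proof is contained in Sections \ref{sec:prel} and \ref{sec:main}, which rely on no cited result.

\vskip .2cm
The closest earlier work is that of Poulain d'Andecy and Wagner \cite[Theorem 4.1]{PW}, to whom the formula is due in the case of the Yokonuma--Hecke algebra. They deduce it by induction from the isomorphism of \cite{JP}, use it to compute link invariants, and point out that it has an affine analogue. Our contribution is to take the formula as a definition, already on the group algebra, and to see that together with the superposition of braids it proves the theorem. We also note that the operator by which a crossing acts on $V\otimes V$ is the sum $\boxplus$ of $R$-matrices studied in \cite{LPW}. See \cite{GR} for a recent treatment, in which the associated braid representations are handled as induced representations.

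\vskip .2cm
Our second goal is to show what else the formula gives. Section \ref{sec:aff} treats the one-boundary theorem \cite[Theorem 4.2]{LP}. In Section \ref{sec:iso} we compute the kernel of our map. This recovers the isomorphisms of \cite{CP,JP,Lus} without counting dimensions, and proves \cite[Conjecture 5.14]{LP} on the Birman--Murakami--Wenzl algebra, of which we know no earlier proof. Section \ref{sec:tied} treats the theorem on tied braids \cite[Theorem 7.1]{LP}. None of these three sections is needed for the main theorem.

\section{Preliminaries on tensor products and braids}\label{sec:prel}

Let $d,n\geq1$ and let $\Bbbk$ be a field containing a primitive $d$-th root of unity $\zeta$. In particular $d$ is invertible in $\Bbbk$.

\subsection{Braids and colourings}

The braid group $\B_n$ has generators $s_1,\dots,s_{n-1}$ and relations $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ and $s_is_j=s_js_i$ for $|i-j|>1$. The groups $\B_0$ and $\B_1$ are trivial. We let $s_i$ act on $\{1,\dots,n\}$ as the transposition $(i,i+1)$.

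A \emph{colouring} is a sequence $c\in\{1,\dots,d\}^n$. Braids act on colourings by $(\beta c)_{\beta(i)}=c_i$. We write $\nu\vDash_d n$ for a sequence of $d$ non-negative integers with sum $n$, and $C_\nu$ for the set of colourings in which each colour $b$ occurs $\nu_b$ times. This set is stable under $\B_n$ and has $\binom{n}{\nu}=\frac{n!}{\nu_1!\cdots\nu_d!}$ elements. Put
\[
\B_\nu=\B_{\nu_1}\times\dots\times\B_{\nu_d}
\qquad\text{and}\qquad
\mathcal{M}=\bigoplus_{\nu\vDash_d n}\Mat_{C_\nu}(\Bbbk\B_\nu),
\]
where rows and columns are indexed by $C_\nu$. The matrix units are denoted $u_{c',c}$. Thus $\mathcal M$ has the basis $\gamma\,u_{c',c}$, with $\nu\vDash_d n$, $\gamma\in\B_\nu$ and $c,c'\in C_\nu$.

\subsection{Tensor products and matrix algebras}

For $b=1,\dots,d$, we are given a bialgebra $A_b$, an $A_b$-module $V_b$, and an $A_b$-linear automorphism $\check R^{(b)}$ of $V_b\otimes V_b$ satisfying the braid relation. Letting $s_i$ act by $\check R^{(b)}$ on the factors $i$ and $i+1$ gives, for each $k\geq0$, a morphism
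\[
\phi_b\colon\Bbbk\B_k\to\End_{A_b}(V_b^{\otimes k}).
\]
Let $A=A_1\boxtimes\dots\boxtimes A_d$ be the tensor product bialgebra. It acts on $V_b$ through $A_b$ and the counits of the other factors. We set $V=V_1\oplus\dots\oplus V_d$, so that $V^{\otimes n}$ is the direct sum of the submodules $V(c)=V_{c_1}\otimes\dots\otimes V_{c_n}$.

For $c\in C_\nu$, group the factors of $V(c)$ by colour, keeping their order within each colour. This gives an identification
\begin{equation}\label{eq:sort}
V(c)\cong W_\nu:=V_1^{\otimes\nu_1}\boxtimes\dots\boxtimes V_d^{\otimes\nu_d}.
\end{equation}
It is $A$-linear. Indeed, $A_b$ acts by its counit on the factors of the other colours, and by the counit axiom these factors can be omitted from the iterated coproduct.

Hence $V^{\otimes n}=\bigoplus_\nu W_\nu^{\oplus C_\nu}$ as an $A$-module. Matrices with entries in $\End_A(W_\nu)$ act faithfully and $A$-linearly on $W_\nu^{\oplus C_\nu}$. So applying $\phi_1\otimes\dots\otimes\phi_d$ to each entry defines a morphism
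\begin{equation}\label{eq:rho}
\rho\colon\mathcal M\to\End_A(V^{\otimes n}),
\qquad
\rho(\mathcal M)\simeq\bigoplus_{\nu\vDash_d n}\Mat_{\binom{n}{\nu}}\Bigl(\bigotimes_{b=1}^d\phi_b(\Bbbk\B_{\nu_b})\Bigr).
\end{equation}

\section{Framed braid group and removal of strands}\label{sec:main}

\subsection{A basis of coloured braids}

The framed braid group is $\FB_{d,n}=(\mathbb Z/d\mathbb Z)^n\rtimes\B_n$, where the standard generators $t_1,\dots,t_n$ of $(\mathbb Z/d\mathbb Z)^n$ satisfy $\beta t_i\beta^{-1}=t_{\beta(i)}$. The group algebra of $(\mathbb Z/d\mathbb Z)^n$ has a basis of orthogonal idempotents $\pi_c$ with sum $1$, one for each character. We index them by colourings, so that $t_i\pi_c=\zeta^{c_i-1}\pi_c$. Then $\beta\pi_c=\pi_{\beta c}\beta$, and the elements $\beta\pi_c$ form a basis of $\Bbbk\FB_{d,n}$ with
\begin{equation}\label{eq:mult}
(\beta'\pi_{c'})(\beta\pi_c)=\delta_{c',\beta c}\,\beta'\beta\,\pi_c .
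\end{equation}

\subsection{Removing and superposing strands}

Let $\beta\in\B_n$ and $c\in C_\nu$. Draw a word for $\beta$ as a braid diagram, with its rightmost letter at the bottom. Colour the strands so that one reads $c$ at the bottom, and hence $\beta c$ at the top. Keeping only the strands of colour $b$ leaves a diagram on $\nu_b$ strands. Doing this for each $b$, we obtain an element
\[
\beta|_c\in\B_\nu .
\]
For instance, $s_i|_c=1$ if $c_i\neq c_{i+1}$. If $c_i=c_{i+1}=b$, then $s_i|_c$ is the generator $s_k$ of the factor $\B_{\nu_b}$, where $i$ is the $k$-th position of colour $b$.

\begin{lem}\label{lem:strands}
Let $c,c'\in C_\nu$.
\begin{enumerate}[label=(\roman*)]
\item The element $\beta|_c$ does not depend on the word chosen, and $(\beta'\beta)|_c=\beta'|_{\beta c}\cdot\beta|_c$.
\item For every $\gamma\in\B_\nu$ there is a braid $\beta$ with $\beta c=c'$ and $\beta|_c=\gamma$.
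\end{enumerate}
\end{lem}

\begin{proof}
(i) This is classical, and we recall the reason. The formula holds for words, since removing strands commutes with stacking diagrams. Now remove some strands from both sides of a defining relation, or of $s_i^{\pm1}s_i^{\mp1}=1$. If all the strands taking part in a crossing are kept, a relation of the same form remains. Otherwise at most one crossing remains, and it is the same on both sides.

(ii) Write $\gamma=(\gamma_1,\dots,\gamma_d)$. Draw a diagram of each $\gamma_b$, stretched horizontally so that it starts at the positions of colour $b$ in $c$ and ends at those of colour $b$ in $c'$. Lay these $d$ drawings on top of one another in general position, with the smaller colour passing over at each new crossing. The result is a diagram of a suitable $\beta$.
\end{proof}

\subsection{The main theorem}

Let $\tau_i$ be the endomorphism of $V^{\otimes n}$ equal to the scalar $\zeta^{c_i-1}$ on $V(c)$. Let $\sigma_i$ be the endomorphism which, on $V(c)$, flips the factors $i$ and $i+1$ if $c_i\neq c_{i+1}$, and applies $\check R^{(b)}$ to them if $c_i=c_{i+1}=b$.

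\begin{thm}[{\cite[Theorem 3.3]{LP}}]\label{thm:main}~
\begin{enumerate}[label=(\roman*)]
\item There is a morphism of algebras $\Phi\colon\Bbbk\FB_{d,n}\to\End_A(V^{\otimes n})$ with $\Phi(t_i)=\tau_i$ and $\Phi(s_i)=\sigma_i$.
\item Its image satisfies
\[
\Phi(\Bbbk\FB_{d,n})\simeq\bigoplus_{\nu\vDash_d n}\Mat_{\binom{n}{\nu}}\bigl(\phi_1(\Bbbk\B_{\nu_1})\otimes\dots\otimes\phi_d(\Bbbk\B_{\nu_d})\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Define a linear map
\begin{equation}\label{eq:theta}
\Theta\colon\Bbbk\FB_{d,n}\to\mathcal M,\qquad \beta\pi_c\mapsto\beta|_c\;u_{\beta c,c}.
\end{equation}
It sends $1=\sum_c\pi_c$ to $1$, it is multiplicative by \eqref{eq:mult} and Lemma \ref{lem:strands}(i), and it is surjective by Lemma \ref{lem:strands}(ii). By \eqref{eq:rho}, the composite $\Phi=\rho\circ\Theta$ is a morphism to $\End_A(V^{\otimes n})$ with the image stated in (ii).

It remains to read off the action of the generators on $V(c)$. Since $\Phi(\pi_c)$ is the projector onto $V(c)$, we have $\Phi(t_i)=\tau_i$. If $c_i\neq c_{i+1}$, then $s_i$ acts by the identification $V(c)\cong W_\nu\cong V(s_ic)$, which is the flip of the factors $i$ and $i+1$. If $c_i=c_{i+1}=b$, it acts by $\phi_b(s_k)$ with $k$ as above, that is, by $\check R^{(b)}$ on these same two factors. Thus $\Phi(s_i)=\sigma_i$.
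\end{proof}

\section{The framed affine braid group and the one-boundary case}\label{sec:aff}

The affine braid group $\B_n^{\aff}$ is obtained from $\B_n$ by adding a generator $s_0$ with $s_0s_1s_0s_1=s_1s_0s_1s_0$ and $s_0s_j=s_js_0$ for $j\geq2$. The group $\B_0^{\aff}$ is trivial. We set $\FB^{\aff}_{d,n}=(\mathbb Z/d\mathbb Z)^n\rtimes\B^{\aff}_n$, with $s_0$ acting trivially.

For each $b$, let $M_b$ be an $A_b$-module and $\check K^{(b)}$ an $A_b$-linear automorphism of $M_b\otimes V_b$. We assume that $s_0\mapsto\check K^{(b)}$ extends the maps $\phi_b$ to morphisms $\phi_b^{\aff}\colon\Bbbk\B_k^{\aff}\to\End_{A_b}(M_b\otimes V_b^{\otimes k})$. Put $M=M_1\boxtimes\dots\boxtimes M_d$. Let $\sigma_0$ act on $M\otimes V(c)$ by applying $\check K^{(c_1)}$ to $M_{c_1}$ and the first factor of $V(c)$. The operators $\tau_i$ and $\sigma_i$, for $i\geq1$, act trivially on $M$.

\begin{thm}[{\cite[Theorem 4.2]{LP}}]
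The assignment $t_i\mapsto\tau_i$, $s_i\mapsto\sigma_i$ defines a morphism $\Bbbk\FB^{\aff}_{d,n}\to\End_A(M\otimes V^{\otimes n})$, whose image is isomorphic to
\[
\bigoplus_{\nu\vDash_d n}\Mat_{\binom{n}{\nu}}\bigl(\phi^{\aff}_1(\Bbbk\B^{\aff}_{\nu_1})\otimes\dots\otimes\phi^{\aff}_d(\Bbbk\B^{\aff}_{\nu_d})\bigr).
\]
\end{thm}

\begin{proof}
As is usual for the reflection equation, we draw $s_0^{\pm1}$ as the leftmost strand bouncing off a wall on the left, at a point marked with the sign. Removing a strand also removes its bounces.

Lemma \ref{lem:strands} holds for these diagrams. In (i), counting bounces as crossings, the only new situation is the relation $s_0s_1s_0s_1=s_1s_0s_1s_0$. Each of its two strands bounces once on each side, so keeping just one of them leaves $s_0=s_0$. In (ii), the $d$ drawings share the same wall and their bounces are placed at distinct heights. A bouncing strand is then the leftmost of all $n$ strands, so the superposition is again a diagram.

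Grouping factors as in \eqref{eq:sort} identifies $M\otimes V(c)$ with $(M_1\otimes V_1^{\otimes\nu_1})\boxtimes\dots\boxtimes(M_d\otimes V_d^{\otimes\nu_d})$. We may therefore define $\rho$ and $\Theta$ with affine braid groups, and the proof of Theorem \ref{thm:main} applies. Finally, $s_0|_c$ is the generator $s_0$ of the factor of colour $c_1$, so $s_0$ acts by $\sigma_0$.
\end{proof}

\section{Isomorphism theorems for framizations of algebras}\label{sec:iso}

From now on we use the commuting idempotents
\[
E_{i,j}=\frac1d\sum_{l=1}^dt_i^lt_j^{-l}=\sum_{c\,:\,c_i=c_j}\pi_c,
\qquad E_i=E_{i,i+1}.
\]
They satisfy $\beta E_{i,j}=E_{\beta(i),\beta(j)}\beta$. The product $E_i\cdots E_{i+m-2}$ is the sum of the $\pi_c$ with $c_i=\dots=c_{i+m-1}$, and so it commutes with $s_i,\dots,s_{i+m-2}$.

\subsection{The kernel of the map \texorpdfstring{$\Theta$}{Theta}}

Here we need Artin's theorem: two words define the same element of $\B_n$ if and only if the corresponding geometric braids are isotopic \cite{Art}. The idea of separating components by switching the crossings between them appears, for the invariants of links coming from Yokonuma--Hecke algebras, in \cite{CJKL}.

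\begin{prop}\label{prop:kernel}
The kernel of the map $\Theta$ of \eqref{eq:theta} is the two-sided ideal $J$ generated by the elements $(s_i-s_i^{-1})(1-E_i)$.
\end{prop}

\begin{proof}
The ideal $J$ is also generated by the elements $(s_i-s_i^{-1})\pi_c$ with $c_i\neq c_{i+1}$. So $J\subset\ker\Theta$, and modulo $J$ we may switch any crossing between two different colours.

Since $\Theta$ maps a basis onto a basis, its kernel is spanned by the differences $\beta\pi_c-\beta'\pi_c$ with $\beta c=\beta'c$ and $\beta|_c=\beta'|_c$. After multiplying on the left by $\beta'^{-1}$, we have to show that $\beta\pi_c\equiv\pi_c$ modulo $J$ when $\beta c=c$ and $\beta|_c=1$.

By switching crossings, we may assume that the smaller colour always passes over. The diagram is then the projection of a geometric braid whose $d$ colours lie in disjoint slabs parallel to the page. (For this we move the base points perpendicularly to the page, in the same way at the top and at the bottom.) Each slab contains a trivial braid, which can be straightened inside that slab. Hence $\beta=1$ by Artin's theorem.
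\end{proof}

\subsection{Framization of local relations}

We extend scalars to a commutative $\Bbbk$-algebra $K$. Consider a family of elements $r\in K\B_m$, where $m\geq2$ may depend on $r$. Let $r_i$ be the copy of $r$ on the strands $i,\dots,i+m-1$, and let $H_k$ be the quotient of $K\B_k$ by all the $r_i$ with $i+m-1\leq k$.

\begin{cor}\label{cor:local}
The quotient of $K\FB_{d,n}$ by $J$ and all the elements $r_iE_i\cdots E_{i+m-2}$ is isomorphic to
\[
\bigoplus_{\nu\vDash_d n}\Mat_{\binom n\nu}(H_{\nu_1}\otimes_K\dots\otimes_K H_{\nu_d}).
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:kernel}, the quotient by $J$ is $K\otimes\mathcal M$. The other relations say that $r_i\pi_c=0$ whenever $c_i=\dots=c_{i+m-1}$. If $b$ is this colour and $i$ is its $k$-th position, then $\Theta(r_i\pi_c)=r_k\,u_{c,c}$, with $r_k$ in the factor $K\B_{\nu_b}$. Weakly increasing colourings show that every defining relation of every $H_{\nu_b}$ arises in this way. Finally, the quotient of a matrix algebra by a set of matrices is the matrix algebra over the quotient by their entries.
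\end{proof}

\begin{ex}
The element $r=s_1^2-(q-q^{-1})s_1-1$ leads to the Yokonuma--Hecke algebra and to the isomorphism of \cite{JP,Lus}. Adding the $q$-antisymmetrizer on three strands gives the isomorphism of \cite{CP} for the framization of the Temperley--Lieb algebra.
\end{ex}

\subsection{The Birman--Murakami--Wenzl algebra}

Let $z=q-q^{-1}$ and $K=\mathbb C[q^{\pm1},a^{\pm1},z^{-1}]$. Put
\[
e_i=1-z^{-1}(s_i-s_i^{-1}),\qquad f_i=E_i-z^{-1}(s_i-s_i^{-1}).
\]
The algebra $\BMW_k$ is the quotient of $K\B_k$ by
\begin{equation}\label{eq:bmw}
e_is_i=a^{-1}e_i,\qquad e_is_{i+1}^{\pm1}e_i=a^{\pm1}e_i .
\end{equation}
The second relation with $i$ and $i+1$ exchanged follows by conjugating with $s_is_{i+1}s_i$. The algebra $\FBMW_{d,n}$ of \cite[Definition 5.11]{LP} is the quotient of $K\FB_{d,n}$ by
\begin{equation}\label{eq:fbmw}
f_is_i=a^{-1}f_i,\qquad f_is_{i+1}^{\pm1}f_iE_{i+1}=a^{\pm1}f_iE_{i+1}.
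\end{equation}
The following statement is \cite[Conjecture 5.14]{LP}.

\begin{thm}
Over $K$, and hence over $\mathbb C(q,a)$, there is an isomorphism
\[
\FBMW_{d,n}\simeq\bigoplus_{\nu\vDash_d n}\Mat_{\binom n\nu}(\BMW_{\nu_1}\otimes\dots\otimes\BMW_{\nu_d}).
\]
\end{thm}

\begin{proof}
If $c_i\neq c_{i+1}$, then $\pi_cE_i=0$ and $\pi_cs_i^{\pm1}\pi_c=0$, so that
\[
\pi_c(f_is_i-a^{-1}f_i)\pi_c=-z^{-1}(s_i^2-1)\pi_c .
\]
Therefore $J$ vanishes in $\FBMW_{d,n}$. Modulo $J$ we have $f_i=e_iE_i$, and the relations \eqref{eq:fbmw} become the relations \eqref{eq:bmw} multiplied by $E_i$ and by $E_iE_{i+1}$ respectively. Corollary \ref{cor:local} applies.
\end{proof}

\section{Tied braid algebra and permutations of the colours}\label{sec:tied}

We return to the setting of Theorem \ref{thm:main} and assume that the $d$ triples $(A_b,V_b,\check R^{(b)})$ are equal. The group $\mathfrak S_d$ permutes the factors of $A$ and the summands of $V$. With the diagonal action, $V^{\otimes n}$ becomes a module over the smash product $A\rtimes\mathfrak S_d$. An element of $\mathfrak S_d$ maps $V(c)$ onto $V(c')$, where $c'$ is obtained from $c$ by renaming the colours.

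The algebra $\TB_n$ of the tied braid monoid \cite{AJ} is generated by $\Bbbk\B_n$ and commuting idempotents $\tilde E_1,\dots,\tilde E_{n-1}$. The relations are $s_i\tilde E_j=\tilde E_js_i$ for $|i-j|\neq1$ and, for $|i-j|=1$,
\[
\tilde E_is_js_i^{\pm1}=s_js_i^{\pm1}\tilde E_j,
\qquad
\tilde E_i\tilde E_js_i=\tilde E_js_i\tilde E_j=s_i\tilde E_j\tilde E_i .
\]

\begin{thm}[{\cite[Theorem 7.1]{LP}}]
The assignment $s_i\mapsto\sigma_i$, $\tilde E_i\mapsto\Phi(E_i)$ defines a morphism $\Psi\colon\TB_n\to\End_{A\rtimes\mathfrak S_d}(V^{\otimes n})$. Its image consists of the elements of $\Phi(\Bbbk\FB_{d,n})$ which commute with $\mathfrak S_d$. In particular, $\Psi$ is surjective whenever $\Phi$ is.
\end{thm}

The proof uses the orbit sums of \cite{JP2,LP}. It avoids averaging over $\mathfrak S_d$, so $d!$ need not be invertible in $\Bbbk$.

\begin{proof}
The $E_i$ satisfy the first two families of relations because $\beta E_{i,j}=E_{\beta(i),\beta(j)}\beta$. In the last family, all three products equal $\sum_c\pi_cs_i$, summed over the colourings which are constant on the three positions involved. The operators $\sigma_i$ and $\Phi(E_i)$ commute with $\mathfrak S_d$, since their definitions only ask whether two colours are equal. So $\Psi$ is well defined, and its image lies in the stated set.

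Let $X\subset\Bbbk\FB_{d,n}$ be the subalgebra generated by $\B_n$ and the $E_i$, so that $\Psi(\TB_n)=\Phi(X)$. By conjugation, $X$ contains every $E_{i,j}$. It therefore contains, for each $\mathfrak S_d$-orbit $[c]$ of colourings, the element
\[
\pi_{[c]}:=\sum_{c'\in[c]}\pi_{c'}=\prod_{\substack{i<j\\c_i=c_j}}E_{i,j}\prod_{\substack{i<j\\c_i\neq c_j}}(1-E_{i,j}).
\]
Suppose that $\Phi(x)$ commutes with $\mathfrak S_d$. Choose one colouring $c$ in each orbit and write $x\pi_c=y_c\pi_c$ with $y_c\in\Bbbk\B_n$. The operators $\Phi(x)$ and $\Phi(y_c)$ agree on $V(c)$. Both commute with $\mathfrak S_d$, so they agree on $V(c')$ for every $c'\in[c]$. Hence $\Phi(x)=\Phi\bigl(\sum_{[c]}y_c\pi_{[c]}\bigr)$ lies in $\Phi(X)$.
\end{proof}

\end{document}
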